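# Asymptotic breathers of the Manakov system: error bounds, branch selection, and a Toda law of recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with error bounds, how a slowly modulated perturbation of a plane wave develops into vector Akhmediev breathers. The results hold for any number of components and for both signs of the nonlinearity. We construct nonsingular exact solutions carrying prescribed envelopes on prescribed unstable branches. A nonuniform envelope $f$ is shown to generate a sequence of breather rows, whose envelopes are ratios of Hankel determinants of $f$ and obey the Toda recursion. Under a condition on the harmonic gains, we prove that the recently proposed one- and two-breather approximations follow the true solution through formation, and we remove their leading error. We also give explicit inputs with finitely many harmonics that select one branch, however small its gain.

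***Introduction***—Modulational instability (MI) turns a weak ripple on a plane wave into a row of pulses, the Akhmediev breather (AB) [1]. For periodic inputs, matched asymptotic expansions predict when the row appears and when it returns, in the scalar equation [2] and in the Manakov system [3]. Slow dependence on transverse coordinates has also been included [4]. For localized scalar inputs, both the first formation [5] and the limit $t\to\infty$ [6] have been described. Here we address the stage between these two, where successive rows emerge from a wide packet.

The closest work is that of Ling, Malomed, Qin, Yang, Yin, and Zhao [7]. They matched slowly modulated MI eigenmodes of the Manakov system to one or two vector ABs and located the first row on each branch. Three questions remain. First, they bound the residual of their ansatz and leave open its distance from the true solution. Second, the ansatz contains no later rows. Third, their selection of a branch fails when a competing gain is much larger, a difficulty also left open in Ref. [8].

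In this work we answer these questions for analytic envelopes. Our tool is a continuous superposition of ABs given by a Fredholm determinant. Such superpositions are known as breather gases [9], and a scalar Akhmediev-type determinant appears in Ref. [10]. We prove that the vector determinant has no zeros for arbitrary complex densities, find its narrow-band asymptotics, and compare it with the initial-value problem. The asymptotic mechanism is akin to that of Khruslov's asymptotic solitons [11]. All proofs are in the Supplemental Material.

***The MI analysis***—We consider

$$
iq_{j,t}+\tfrac12q_{j,xx}+\sigma\sum_{l=1}^N|q_l|^2q_j=0,\qquad j=1,\dots,N,\quad\sigma=\pm1 .
$$

Put $q_j=a_je^{i[b_jx+(\sigma|a|^2-b_j^2/2)t]}u_j$, with $a_j>0$, $b_j$ real, and $|a|^2=\sum a_j^2$. Then

$$
i(u_{j,t}+b_ju_{j,x})+\tfrac12u_{j,xx}+\sigma\sum_la_l^2(|u_l|^2-1)u_j=0. \tag{1}
$$

A perturbation $e^{ik(x+\Omega t)}$ of $u_j=1$ is labeled by the mode $s=(\xi,\eta)=(\Omega+k/2,\Omega-k/2)$. The dispersion relation is

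$$
\lambda(\xi)=\lambda(\eta),\qquad \lambda(\chi)=\chi-\sum_j\frac{\sigma a_j^2}{\chi+b_j}. \tag{2}
$$

The conjugate mode is $\bar s=(\eta^*,\xi^*)$. We define

$$
r_j(s)=\frac{\eta+b_j}{\xi+b_j},\qquad A(s,s')=\frac{(\xi-\xi')(\eta-\eta')}{(\xi-\eta')(\eta-\xi')}.
$$

Fix *carriers* $s_1,\dots,s_J$ with $k_\ell>0$ and gains $G_\ell=-k_\ell\operatorname{Im}\Omega_\ell>0$. We assume that each $\Omega_\ell$ is a simple root of Eq. (2) and that the $2J$ numbers $\xi_\ell,\eta_\ell$ are distinct. Each carrier continues analytically to a band $S_\ell$ of modes with $|k-k_\ell|\le\delta$, where $\delta$ is small and fixed. Let $S$ be the union of these bands and their conjugates.

The envelopes are $f_\ell(x)=\epsilon_\ell g_\ell(\mu x)$, where

$$
g_\ell(X)=\int e^{i\kappa X}d\hat g_\ell(\kappa),\qquad\int e^{2R|\kappa|}|d\hat g_\ell|<\infty \tag{3}
$$

for some $R>0$. This class includes the sech, Gaussian, and $\exp(c\cos X)$ profiles of Ref. [7]. The input used there is

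$$
u_j(x,0)=1+\sum_\ell\left[\frac{f_\ell e^{ik_\ell x}}{2(\xi_\ell+b_j)}-\frac{f_\ell^*e^{-ik_\ell x}}{2(\eta_\ell^*+b_j)}\right]. \tag{4}
$$

***Exact wave-packet solutions***—Let $\nu$ be a finite complex measure on $S$ with $d\nu(\bar s)=d\nu(s)^*$, and let $dE=e^{ik(x+\Omega t)}d\nu$. Set

$$
\tau[E]=\sum_{m\ge0}\frac1{m!}\int_{S^m}\prod_{i<l}A(s^i,s^l)\prod_{i=1}^m dE(s^i),\qquad u_j=\frac{\tau[r_jE]}{\tau[E]}. \tag{5}
$$

**Theorem 1.** *For either sign of $\sigma$ and every such $\nu$, the series converge, $\tau[E]>0$ for all real $x,t$, and $u$ solves Eq. (1).*

For small $E$ one has $u_j=1+\sum_{d\ge1}p_j^{(d)}$, with $p_j^{(d)}$ of degree $d$ in $E$. The first terms are

$$
p_j^{(1)}=\int(r_j-1)\,dE,\qquad p_j^{(2)}=\frac12\iint\big[A\,(r_jr_j'-1)-r_j-r_j'+2\big]dE\,dE'. \tag{6}
$$

To encode the envelopes, we take on $S_\ell$

$$
k=k_\ell+\mu\kappa,\qquad d\nu=-\frac{\epsilon_\ell}{2k_\ell}\,d\hat g_\ell(\kappa),\qquad|\mu\kappa|\le\delta. \tag{7}
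$$

Then $u(x,0)$ agrees with Eq. (4) at leading order. From now on $0\le\mu t\le T$, where $T\max_S|d(k\Omega)/dk|\le R/2$.

Let $U_j(\mathcal E_1,\dots,\mathcal E_J)$ denote the quotient (5) when $E$ consists of masses $\mathcal E_\ell$ at $s_\ell$ and $\mathcal E_\ell^*$ at $\bar s_\ell$. This is the ordinary $J$-AB profile. For $J=1,2$, expanding the Cauchy determinants of Ref. [7] shows that it is the phase-normalized breather used there. For one carrier,

$$
U_j(\mathcal E)=\frac{1+r_j\mathcal E+\mathcal E^*/r_j^*+A_0(r_j/r_j^*)|\mathcal E|^2}{1+\mathcal E+\mathcal E^*+A_0|\mathcal E|^2},\qquad A_0=1+\frac{k^2}{4(\operatorname{Im}\Omega)^2}.
$$

Its units are centered at $\mathcal E=-A_0^{-1/2}$.

***Asymptotic AB solutions***—Take one carrier, and evaluate there

$$
v=\frac{d(k\Omega)}{dk},\qquad\gamma=\frac{(d\Omega/dk)^2-1/4}{k^2},\qquad\Lambda=A_0\gamma .
$$

Here $v$ is the complex group velocity of linear wave-packet theory. Let $W_n[f]=\det\big(f^{(i+l)}\big)_{i,l=0}^{n-1}$, with $W_0=1$. We define the *row envelopes*

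$$
F_n=\Lambda^{n-1}\frac{W_n[f]}{W_{n-1}[f]}. \tag{8}
$$

The classical identity $W_{n+1}W_{n-1}=W_nW_n''-(W_n')^2$ turns this into the Toda recursion

$$
F_1=f,\qquad F_{n+1}=\Lambda F_n\,\partial_x^2\ln(F_1\cdots F_n). \tag{9}
$$

At time $t$, let $n\ge0$ be the least integer for which $\rho=\epsilon e^{Gt}\mu^{2n}\le1/\mu$. It counts the rows already completed. Put $h_m=\gamma^{m(m-1)/2}W_m[g]\big(\mu(x+vt)\big)$.

**Theorem 2.** *Fix $n_*$ and $c>0$. As $\mu\to0$, the solution given by Eqs. (5) and (7) satisfies*

$$
u_j=\Big(\frac{r_j}{r_j^*}\Big)^{n}U_j\!\left(-\frac{F_{n+1}(x+vt)}{2k}\,e^{ik(x+\Omega t)}\right)+O(\mu). \tag{10}
$$

*The error is uniform in $\epsilon$ and over all $(x,t)$ with $n\le n_*$ and*

$$
|h_n|+\rho|h_{n+1}|\ge c\,(1+\rho). \tag{11}
$$

The time intervals labeled by $n$ adjoin one another, so Eq. (10) also covers the stages between rows. For $n=0$ and bounded $\rho$, condition (11) holds on the whole line, including at zeros of $f$, because $h_0=1$.

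The units of the $n$th row of the profile (10) are centered at the real solutions $(x,t)$ of

$$
F_n(x+vt)\,e^{ik(x+\Omega t)}=\mathcal K,\qquad\mathcal K=2kA_0^{-1/2}. \tag{12}
$$

Setting $n=1$ and dropping $vt$ gives the formation law of Ref. [7]. The shift $vt$ changes $\ln f$ by about $vtf'/f$. At formation this is of order $\mu\ln(1/\epsilon)$, which exceeds the error in Eq. (10).

The second row has $F_2=\Lambda f(\ln f)''$, so it is produced by the curvature of $\ln f$. It is absent for a constant envelope, and thus differs from the periodic recurrence of Refs. [2,3], whose delay is set by $\epsilon$. Induction in Eq. (9) gives two closed forms:

$$
\begin{aligned}
f&=\epsilon e^{-\mu^2x^2}:&F_n&=\epsilon\,(n-1)!\,(-2\Lambda\mu^2)^{n-1}e^{-\mu^2x^2},\\
f&=\epsilon\operatorname{sech}\mu x:&F_n&=\epsilon\,[(n-1)!]^2(-\Lambda\mu^2)^{n-1}\operatorname{sech}^{2n-1}\mu x .
\end{aligned}
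$$

If $\gamma\neq0$, condition (11) holds in both cases on any bounded range of $\mu x$. Consecutive rows are then $2G^{-1}\ln(1/\mu)+O(1)$ apart.

***Asymptotic multi-AB solutions***—For several carriers, define $n_\ell,\rho_\ell,v_\ell,h_{\ell,m}$, and $F_{\ell,m}$ for each one separately.

**Theorem 3.** *Wherever every carrier satisfies $n_\ell\le n_*$ and condition (11), one has, uniformly,*

$$
u_j=\prod_\ell\Big(\frac{r_j(s_\ell)}{r_j(s_\ell)^*}\Big)^{n_\ell}\,U_j(\mathcal E_1,\dots,\mathcal E_J)+O(\mu), \tag{13}
$$

$$
\mathcal E_\ell=-\frac{F_{\ell,n_\ell+1}(x+v_\ell t)}{2k_\ell}\,e^{ik_\ell(x+\Omega_\ell t)}\prod_{\ell'\ne\ell}\big[A(s_\ell,s_{\ell'})A(s_\ell,\bar s_{\ell'})\big]^{n_{\ell'}} .
$$

Each branch therefore follows its own Toda recursion, and each completed row multiplies the amplitudes of the other branches by a constant. The gains and wavenumbers may differ, and rows of different branches may overlap.

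***Selective excitation***—We now compare $u$ with the solution $u^{\rm in}$ generated by a simple input. Let the carriers share one wavenumber $k$. Put $G=\max G_\ell$, $\epsilon=\max\epsilon_\ell$, and $t_*=G^{-1}\ln(1/\epsilon)$. Let $\Gamma(k')$ be the largest gain at wavenumber $k'$; it satisfies $0\le\Gamma\le|a|^2$. For an integer $D\ge1$, define

$$
\vartheta_D=\min\{\,d-\Gamma(mk)/G:\ d>D,\ 0\le m\le d,\ d-m\text{ even}\,\}. \tag{14}
$$

We treat two inputs.

- **(a)** The input is $1+\sum_{d\le D}p_j^{(d)}(x,0)$, with $\nu$ given by Eq. (7).
- **(b)** The input is Eq. (4), and $D=1$. The carriers are exactly the roots with gain $\Gamma(k)$, and some $f_\ell$ may vanish. The measure $\nu$ is the projection (S9) of the input onto the bands.

**Theorem 4.** *Suppose $\vartheta_D>0$. There are $\vartheta,\delta,c_0>0$ with the following property. For each $B>0$ there are constants $C,C_B$ such that, for small $\epsilon,\mu$ with $\mu t_*\le c_0$,*

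$$
\sup_x|u^{\rm in}-u|\le C\epsilon^{\vartheta}e^{C_B\max(t-t_*,0)},\qquad0\le t\le t_*+B\ln(1/\mu), \tag{15}
$$

*as long as the right side is at most $1$. In case (a), any $\vartheta\in(0,\vartheta_D)$ may be chosen, and $C_B$ is independent of $D$.*

This has three consequences.

*(i) The ansatz of Ref. [7] is valid through formation.* In case (b), $\vartheta_1>0$ means that $\Gamma(mk)<mG$ for all $m\ge2$. With all $\epsilon_\ell=\epsilon$, Theorem 3 also applies to the projected measure (Sec. III below). Hence, for all $x$ and $0\le t\le t_*+O(1)$,

$$
u_j^{\rm in}=U_j(\mathcal E_1,\dots,\mathcal E_J)+O(\mu+\epsilon^\vartheta),\qquad\mathcal E_\ell=-\frac{f_\ell(x+v_\ell t)}{2k}e^{ik(x+\Omega_\ell t)}.
$$

Dropping $v_\ell t$ gives the ansatz of Ref. [7], whose error is therefore $O(\mu\ln(1/\epsilon)+\epsilon^\vartheta)$. Later rows are covered when $\epsilon\le\mu^p$ with $p$ large enough.

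The gain condition holds for the backgrounds and wavenumbers of all integrable main-text examples in Ref. [7]. There $a_1=a_2=1$, $b_1=-b_2=\beta$, and

$$
\Omega^2=\beta^2+k^2/4-\sigma\pm\sqrt{(k^2-4\sigma)\beta^2+1}.
$$

Evaluating this formula gives:

| $(\sigma,\beta,k)$ | $G$ | $\Gamma(2k)$ | Higher harmonics |
|---|---|---|---|
| $(-1,\,1.1,\,1)$ | 0.44 | 0.48 | stable |
| $(1,\,1,\,0.8)$ | 0.67 | 0.60 | $\Gamma(3k)\approx1.13$; $\Gamma\le2<4G$ |
| $(1,\,1.3,\,1.3)$ | 0.88 | 0 | $\Gamma\le2<3G$ |

*(ii) Every simple unstable branch can be selected.* Take $J=1$ in case (a). Since $\vartheta_D\ge D+1-|a|^2/G$, it suffices that

$$
(D+1)\,G>|a|^2 . \tag{16}
$$

The input contains only packets near the harmonics $0,\pm k,\dots,\pm Dk$. For the failed excitation reported in Ref. [8], with $\beta=0.4$, $k=0.7$, and $G\approx0.165$, the order $D=12$ satisfies Eq. (16). If $\epsilon\le\mu^p$ for some $p>0$, increasing $D$ reproduces any fixed number of rows of Eq. (10).

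*(iii) With equal gains, the input (4) selects a branch for one row only.* Let $N=J=2$ in case (b), with $\vartheta_1>0$, $f_1=f$, and $f_2=0$. The projection gives branch 2 the envelope

$$
-ic_{21}f'(x),\qquad c_{21}=\frac{\lambda(\xi_1)-\lambda(\xi_2)}{(\Omega_1-\Omega_2)^2\,[\lambda'(\xi_2)-\lambda'(\eta_2)]}\ne0. \tag{17}
$$

Let $\epsilon\le\mu^p$ with $p$ large. Away from zeros of $f$ and $f'$, Theorems 3 and 4 give a full-size row on the unselected branch. It arrives $G^{-1}\ln(1/\mu)+O(1)$ after the first row, before the selected branch recurs. The input (a) with $J=D=1$ removes it.

***Conclusion***—Equations (9), (10), and (13) determine successive breather rows from the input envelope, with an $O(\mu)$ error. Theorem 4 transfers them to the initial-value problem and lifts the requirement of comparable gains.

The results are asymptotic. They cover a fixed number of rows, analytic envelopes, and the integrable equation. We have not optimized the power $p$ needed for later rows with the input (4), and we make no claim about accuracy at particular finite $\epsilon$ and $\mu$. Selecting a very weak branch also requires a very clean input, since stray components grow at the faster rate.

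---

# Supplemental Material

## I. The dressing construction and proof of Theorem 1

We use the dressing method [12] and the residue argument for self-consistent potentials of Ref. [13].

Let $\alpha$ run over the $2J$ carriers and conjugate carriers. Around the points $\xi_\alpha,\eta_\alpha$, fix $4J$ disjoint closed discs of equal radius that avoid the real axis. Take $\delta$ so small that each band stays in the concentric discs of half the radius. Let $\mathcal C_\alpha$ be the two positively oriented circles belonging to $\alpha$. Both lie in the same half-plane, because $\xi-\eta$ is real.

**The determinant.** Let $\mathsf K$ be the operator on $C(S)$ with kernel $k'dE(s')/(\xi'-\eta)$. Cauchy's identity gives

$$
\det\Big[\frac{k^l}{\xi^l-\eta^i}\Big]_{i,l=1}^m=\prod_{i<l}A(s^i,s^l).
$$

Thus $\tau[E]=\det(I+\mathsf K)$, and the series converges by Hadamard's inequality. It is real because $A(\bar s,\bar s')=A(s,s')^*$.

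Call $\psi$ *admissible*, with polynomial part $\Pi$, if

$$
\psi(\chi)=\Pi(\chi)+\int_S\frac{\psi(\eta)\,k\,dE}{\chi-\xi}. \tag{S1}
$$

Its values $\psi(\eta)$ solve $(I+\mathsf K)\psi=\Pi$. For admissible $\phi$, put $\tilde\phi(\chi)=\phi(\chi^*)^*$. The substitution $s\to\bar s$ shows that $\tilde\phi$ is a polynomial minus $\int\tilde\phi(\xi)\,k\,dE/(\chi-\eta)$. Hence, for $\varphi=1$ or $\varphi=\lambda$,

$$
\frac1{2\pi i}\oint_{\mathcal C_\alpha}\varphi\,\psi\tilde\phi\,d\chi=\int_{S_\alpha}[\varphi(\xi)-\varphi(\eta)]\,\psi(\eta)\tilde\phi(\xi)\,k\,dE=0. \tag{S2}
$$

**Absence of zeros.** If $\Pi=0$, then $\psi\tilde\psi=O(\chi^{-2})$. Closing the contour in one half-plane and using Eq. (S2) gives $\int_{\mathbb R}|\psi|^2d\chi=0$. By analytic continuation, $\psi$ vanishes outside the $\xi$-discs, and in particular at every $\eta$. So $I+\mathsf K$ is injective and $\tau[E]\neq0$. The same holds for $cE$ with $0\le c\le1$, and $\tau[0]=1$. Therefore $\tau[E]>0$. It also follows that each $\Pi$ determines exactly one admissible function.

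**The equation.** Let $\Psi=1+\Psi_1/\chi+\Psi_2/\chi^2+\cdots$ correspond to $\Pi=1$. It is smooth in $(x,t)$. Use the formula for a rank-one change of a determinant, together with

$$
\frac1{\xi'-\eta}+\frac1{\chi-\xi'}=\frac1{\xi'-\eta}\,\frac{\chi-\eta}{\chi-\xi'}.
$$

This gives $\Psi(\chi)=\tau[\frac{\chi-\eta}{\chi-\xi}E]/\tau[E]$, so $u_j=\Psi(-b_j)$.

Put $\nabla_x=\partial_x-i\chi$ and $\nabla_t=\partial_t-i\chi^2/2$. Since $dE=e^{i(\xi-\eta)x+i(\xi^2-\eta^2)t/2}d\nu$, differentiating Eq. (S1) shows that both operators preserve admissibility. The function $(i\nabla_t+\frac12\nabla_x^2)\Psi$ has the constant polynomial part $-V$, where $V=i\Psi_{1,x}$. Uniqueness gives

$$
i\Psi_t-i\chi\Psi_x+\tfrac12\Psi_{xx}+V\Psi=0. \tag{S3}
$$

Now consider

$$
(\lambda\Psi-i\nabla_x\Psi)\tilde\Psi=[(\lambda-\chi)\Psi-i\Psi_x]\tilde\Psi .
$$

Its integral over each $\mathcal C_\alpha$ vanishes by Eq. (S2). Its residues at the points $-b_j$ sum to $-\sigma\sum a_j^2|u_j|^2$. At infinity it behaves as $-(\sigma|a|^2+V)/\chi$. Hence $V=\sigma\sum a_j^2(|u_j|^2-1)$, and Eq. (S3) at $\chi=-b_j$ is Eq. (1). ∎

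## II. The asymptotic solutions: proof of Theorems 2 and 3

Theorem 2 is the case $J=1$ of Theorem 3. Write

$$
z_\ell=-\frac{\epsilon_\ell}{2k_\ell}e^{ik_\ell(x+\Omega_\ell t)},\qquad A_{\alpha\beta}=A(s_\alpha,s_\beta),\qquad\langle\kappa\rangle=1+|\kappa|.
$$

On a conjugate band, $z,\gamma,h,\mathcal E$ are conjugated, while $n,\rho$ are unchanged. Note that $A_{\ell\bar\ell}$ is the constant $A_0$ of carrier $\ell$, and that $A_{\alpha\beta}\ne0$ for $\alpha\neq\beta$. Split $\tau=\sum_{\mathbf m}\tau_{\mathbf m}$, where $m_\alpha$ counts the integration variables in band $\alpha$.

**Individual terms.** Taylor's formula gives

$$
\begin{aligned}
A(s,s')&=-\mu^2(\kappa-\kappa')^2\big[\gamma_\alpha+O(\mu\langle\kappa\rangle\langle\kappa'\rangle)\big]&&\text{within band }\alpha,\\
A(s,s')&=A_{\alpha\beta}+O(\mu\langle\kappa\rangle\langle\kappa'\rangle)&&\text{between bands},\\
dE&=z_\ell\big[e^{i\kappa\mu(x+v_\ell t)}+O(\mu\kappa^2e^{R|\kappa|/2})\big]d\hat g_\ell&&\text{on }S_\ell .
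\end{aligned}
$$

The last line uses $\mu t\le T$, which also gives $|dE|\le|z_\ell|e^{R|\kappa|/2}|d\hat g_\ell|$. All remainders are integrable by Eq. (3). Removing the cutoff costs $O(\mu)$, since $1\le\mu|\kappa|/\delta$ beyond it. Heine's identity reads

$$
W_m[g](X)=\frac1{m!}\int\prod_{i<l}\big[-(\kappa_i-\kappa_l)^2\big]\prod_{l}e^{i\kappa_lX}d\hat g(\kappa_l).
$$

For each fixed $\mathbf m$, it follows that

$$
\tau_{\mathbf m}=\prod_\alpha z_\alpha^{m_\alpha}\mu^{m_\alpha(m_\alpha-1)}\Big[\prod_\alpha h_{\alpha,m_\alpha}\prod_{\alpha<\beta}A_{\alpha\beta}^{m_\alpha m_\beta}+O(\mu)\Big]. \tag{S4}
$$

**The remainder of the series.** Since $z_\alpha$ may be large, we need a bound uniform in $\mathbf m$. Let $A_*\ge1$ bound $|A|$ between different bands. We have

$$
\sum_{\alpha<\beta}m_\alpha m_\beta\le J\sum_\alpha m_\alpha^2=J\sum_\alpha\Big[m_\alpha+2\binom{m_\alpha}2\Big].
$$

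The interband factors are therefore controlled by assigning $A_*^J$ to each variable and $A_*^{2J}$ to each pair within a band. For small $\delta$, such a pair obeys

$$
A_*^{2J}|A(s,s')|\le\min\{1,\ C\mu^2\langle\kappa\rangle^2\langle\kappa'\rangle^2\}.
$$

Number the variables in band $\alpha$. Use the second bound for pairs whose numbers differ by at most $n_\alpha+1$, and the first bound otherwise. The $i$th variable has $\min(i-1,n_\alpha+1)$ such predecessors. Each variable occurs in at most $2n_\alpha+2$ such pairs, so only moments of bounded order arise. Thus

$$
|\tau_{\mathbf m}|\le\prod_\alpha\frac{C^{m_\alpha}}{m_\alpha!}\,w_\alpha(m_\alpha),\qquad w_\alpha(m)=\prod_{i=1}^m\rho_\alpha\,\mu^{2\min(i-1-n_\alpha,\,1)}. \tag{S5}
$$

By definition $\rho_\alpha\le1/\mu$, and $\rho_\alpha>\mu$ if $n_\alpha\ge1$. So the $i$th factor of $w_\alpha$ exceeds $1/\mu$ for $i\le n_\alpha$, equals $\rho_\alpha$ for $i=n_\alpha+1$, and is at most $\mu$ afterwards. Consequently $w_\alpha(m)\le(1+\rho_\alpha)w_\alpha(n_\alpha)$ for all $m$, with an extra factor $\mu$ unless $m\in\{n_\alpha,n_\alpha+1\}$.

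Apply Eq. (S4) to the terms $\mathbf m=\mathbf n+\mathbf e$ with $\mathbf e\in\{0,1\}^{2J}$, and sum Eq. (S5) over the rest. The result is

$$
\tau[E]=Z\Big[\mathcal T+O\Big(\mu\prod_\ell(1+\rho_\ell)^2\Big)\Big],\qquad\mathcal T=\sum_{\mathbf e}\prod_\alpha y_{\alpha,e_\alpha}\prod_{\alpha<\beta}A_{\alpha\beta}^{e_\alpha e_\beta}, \tag{S6}
$$

where

$$
Z=\prod_\alpha z_\alpha^{n_\alpha}\mu^{n_\alpha(n_\alpha-1)}\prod_{\alpha<\beta}A_{\alpha\beta}^{n_\alpha n_\beta},\qquad y_{\alpha,0}=h_{\alpha,n_\alpha},\qquad y_{\alpha,1}=z_\alpha\mu^{2n_\alpha}h_{\alpha,n_\alpha+1}\prod_{\beta\ne\alpha}A_{\alpha\beta}^{n_\beta}.
$$

By Eq. (8), $y_{\ell,1}/y_{\ell,0}=\mathcal E_\ell$. Since $r_j(s)=r_j(s_\alpha)+O(\mu|\kappa|)$, the same expansion holds for $\tau[r_jE]$. There $Z$ gains the factor $\prod_\alpha r_j(s_\alpha)^{n_\alpha}$, and $y_{\alpha,1}$ gains $r_j(s_\alpha)$.

**The denominator.** We claim that $\mathcal T\neq0$ whenever every pair $y_\ell=(y_{\ell,0},y_{\ell,1})$ is nonzero. Let $I$ be the possibly empty set of $\ell$ with $y_{\ell,0}=0$. Only terms with $e_\ell=e_{\bar\ell}=1$ for all $\ell\in I$ survive. So $\mathcal T$ is a nonzero multiple of the function $\tau$ of the remaining carriers, with masses $\mathcal E_\alpha\prod_{\ell\in I}A_{\alpha\ell}A_{\alpha\bar\ell}$. These masses are conjugate-symmetric, and Theorem 1 proves the claim. In particular, $U_j$ extends continuously to $\mathcal E_\ell=\infty$.

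Homogeneity and compactness now give $|\mathcal T|\ge c'\prod_\ell|y_\ell|^2$. By condition (11), this is at least $c''\prod_\ell(1+\rho_\ell)^2$. Dividing the two expansions and using $r_j(\bar s)=1/r_j(s)^*$ proves Eq. (13). ∎

**Remark.** The proof is unchanged if $\hat g_\ell$ in Eq. (7) is altered by a measure whose total variation with weight $e^{R|\kappa|}$ is $O(\mu)$. Such a change is absorbed in the error of Eq. (S4) and preserves Eq. (S5).

## III. MI spectra and the projection of the input

For $P=(u-1,u^*-1)$, Eq. (1) reads $P_t=LP+\mathcal N(P)$. Here $\mathcal N$ contains quadratic and cubic terms without derivatives. At wavenumber $k$,

$$
(LP)_j^\pm=-i(b_jk\pm k^2/2)P_j^\pm\pm i\sigma(\Sigma^++\Sigma^-),\qquad\Sigma^\pm=\sum_la_l^2P_l^\pm .
$$

Use the norm $|P|^2=\sum a_j^2(|P_j^+|^2+|P_j^-|^2)$. The real part of the inner product of $LP$ with $P$ is at most $2|\Sigma^+||\Sigma^-|\le|a|^2|P|^2$. Therefore

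$$
\|e^{tL(k)}\|\le e^{|a|^2t},\qquad t\ge0. \tag{S7}
$$

The matrix $L(k)$ is a rank-one perturbation of an imaginary diagonal matrix. Its eigenvalues off the imaginary axis are $ik\Omega$, where $\Omega$ runs over the nonreal roots of Eq. (2), with the same multiplicities. Thus $\Gamma(k)$ is the largest real part of an eigenvalue. It is continuous, even, and at most $|a|^2$.

The eigenvector $\mathbf v(s)$ has components

$$
\mathbf v_j^+=\frac1{2(\xi+b_j)},\qquad\mathbf v_j^-=-\frac1{2(\eta+b_j)}.
$$

The linear part of Eq. (5) is $-\int2k\,\mathbf v(s)\,dE$. The matrix $L(k)$ is symmetric for the bilinear form $[P,Q]=\sum a_j^2(P_j^+Q_j^+-P_j^-Q_j^-)$, so this form gives the spectral projections. From the definition of $\lambda$,

$$
4\sigma[\mathbf v(s),\mathbf v(s')]=\frac{(\lambda(\xi)-\lambda(\xi'))(k'-k)}{(\xi-\xi')(\eta-\eta')},\qquad4\sigma[\mathbf v(s),\mathbf v(s)]=\lambda'(\xi)-\lambda'(\eta). \tag{S8}
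$$

The last expression is nonzero at a simple root. In case (b), for $s\in S_\ell$ at wavenumber $k+\mu\kappa$, we set

$$
d\nu(s)=-\frac1{2(k+\mu\kappa)}\sum_{\ell'}\frac{[\mathbf v(s),\mathbf v(s_{\ell'})]}{[\mathbf v(s),\mathbf v(s)]}\,\epsilon_{\ell'}\,d\hat g_{\ell'}(\kappa). \tag{S9}
$$

The quotient of brackets is $1+O(\mu|\kappa|)$ for $\ell'=\ell$. Otherwise Eq. (S8) gives $c_{\ell\ell'}\mu\kappa+O(\mu^2\kappa^2)$, with $c_{\ell\ell'}$ as in Eq. (17).

If all $\epsilon_\ell=\epsilon$, the Remark applies with the original envelopes. If $J=2$ and $f_2=0$, it also applies with $\epsilon_2=\epsilon\mu$ and $g_2=-ic_{21}g_1'$. For $N=2$ the function $\lambda$ has degree at most three, so it cannot take one value at the four distinct points $\xi_1,\eta_1,\xi_2,\eta_2$. Hence $c_{21}\ne0$.

## IV. Error estimate for the initial-value problem

We first bound the exact solution everywhere, including where condition (11) fails.

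**Lemma.** *Fix an integer $Q\ge1$. If $\mu$ is small and $\max_\ell\epsilon_\ell e^{G_\ell t}\le\mu^{1-Q}$, then $u,u_x,u_{xx}$ are bounded by a constant depending only on $Q$, the background, and the discs.*

*Proof.* Let $\psi=\Pi+\psi_0$ be admissible with $\deg\Pi\le2$. Let $|\Pi|$ be the largest modulus of its coefficients, and let $\|\cdot\|_*$ be the supremum outside the $\xi$-discs. Sum Eq. (S2), with $\varphi=1$ and $\phi=\psi$, over one half-plane. The term $\Pi\tilde\Pi$ integrates to zero, so

$$
\|\psi_0\|_{L^2(\mathbb R)}^2\le C|\Pi|\,\|\psi_0\|_* .
$$

In Eq. (S1), expand $1/(\chi-\xi)$ through order $Q-1$ in $\xi-\xi_\alpha=O(\mu|\kappa|)$. This writes $\psi_0$ as a rational function with poles of order at most $Q$ at the $\xi_\alpha$, plus a remainder. In both norms the remainder is at most $C'\mu^{Q}\mu^{1-Q}(|\Pi|+\|\psi_0\|_*)$. The rational functions lie in a fixed finite-dimensional space, on which the two norms are equivalent. Hence

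$$
\|\psi_0\|_*\le C\big(|\Pi|\,\|\psi_0\|_*\big)^{1/2}+C'\mu\,(|\Pi|+\|\psi_0\|_*),
$$

and $\|\psi_0\|_*\le C|\Pi|$ for small $\mu$.

Apply this in turn to $\Psi$, $\nabla_x\Psi$, and $\nabla_x^2\Psi$. Their polynomial parts are

$$
1,\qquad-i(\chi+\Psi_1),\qquad-(\chi^2+\Psi_1\chi+\Psi_2+2i\Psi_{1,x}).
$$

At each step the coefficients are bounded by the preceding steps and Cauchy's formula on a large circle. Evaluating at $\chi=-b_j$ proves the Lemma. ∎

**Proof of Theorem 4: the growth stage.** We use a high-order approximation in the manner of Grenier [14]. Norms in this step are those of the algebra $\mathcal W$ of Fourier transforms of finite measures.

Put $\zeta=\epsilon e^{Gt}$. The total variation of $E$ is $O(\zeta)$. For $\zeta\le\zeta_0$, a small constant, Hadamard's inequality and the geometric series for $1/\tau$ give

$$
P=\sum_{d\ge1}P_d,\qquad\|P_d\|\le(C\zeta)^d .
$$

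The spectrum of $P_d$ lies in the set $\mathcal S_d$ of points within $d\delta$ of $\{mk:\ |m|\le d,\ d-m\text{ even}\}$. Every real multiple of $\nu$ gives a solution, so the terms satisfy

$$
\partial_tP_d=LP_d+\mathcal N_d(P_1,\dots,P_{d-1}), \tag{S10}
$$

where $\mathcal N_d$ is the part of $\mathcal N$ of total degree $d$.

Choose $0<\vartheta<\vartheta_D$. In case (b), require also that $\vartheta<1$ and that all eigenvalues of $L(k)$ other than those of the carriers have real part below $(1-\vartheta)G$. Choose $M>D$ with

$$
(M+1-\vartheta)G>|a|^2+1 .
$$

Then take $\delta$ so small that $\Gamma<(d-\vartheta)G$ on $\mathcal S_d$ for $D<d\le M$, and that the extra requirement in case (b) persists across the bands. Since $\mathcal S_d$ is compact, $\|e^{tL}\|\le Ce^{\Gamma_dt}$ there, for some $\Gamma_d<(d-\vartheta)G$.

Let $Y_1,\dots,Y_M$ solve Eq. (S10), with $Y_d(0)=0$ for $d>D$. In case (a), take $Y_d(0)=P_d(0)$ for $d\le D$. In case (b), let $Y_1(0)$ be the perturbation in Eq. (4), cut off to $|\mu\kappa|\le\delta$. The spectrum of $Y_d$ also lies in $\mathcal S_d$. We claim that

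$$
\|Y_d-P_d\|\le C\zeta^de^{-\vartheta Gt}=C\epsilon^\vartheta\zeta^{d-\vartheta}. \tag{S11}
$$

In case (a), the difference vanishes for $d\le D$. In case (b), Eq. (S9) places $Y_1-P_1$ in the spectral subspace complementary to the bands, which gives the claim for $d=1$. For $d>D$, the initial difference is $O(\epsilon^d)$. By induction, the forcing terms differ by $O(\zeta^de^{-\vartheta Gt})$. Duhamel's formula and $\Gamma_d<(d-\vartheta)G$ then give Eq. (S11).

Put $\Delta=\sum_{d\le M}(Y_d-P_d)$. Every nonzero term has $d>\vartheta$, so $\|\Delta\|\le C\epsilon^\vartheta$. The residual of $P+\Delta$ consists of terms of degree above $M$, each containing a factor $Y_d-P_d$. It is therefore $O(\zeta^{M+1}e^{-\vartheta Gt})$.

At $t=0$, $P+\Delta$ differs from the input by $O(\epsilon^{M+1})$. In case (b) this includes the part removed by the cutoff. That part is $O(\epsilon e^{-2R\delta/\mu})$, which is small enough if $c_0\le2R\delta/(MG)$. We also take $c_0\le T/2$, so that $\mu t\le T$ throughout Eq. (15) for small $\mu$.

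Choose $\zeta_0$ so that $P$ stays within half the radius of a ball on which $\mathcal N$ has Lipschitz constant $1$. While $P^{\rm in}$ stays in that ball, Eq. (S7) and Gronwall's inequality give

$$
\|P^{\rm in}-P-\Delta\|\le C\epsilon^{M+1}e^{(M+1-\vartheta)Gt}=C\epsilon^\vartheta\zeta^{M+1-\vartheta}.
$$

For small $\epsilon$ this keeps $P^{\rm in}$ inside the ball. Hence the solution exists, with $\|P^{\rm in}-P\|\le C\epsilon^\vartheta$, up to $t_0=t_*-G^{-1}\ln(1/\zeta_0)$.

**The nonlinear stage.** We continue in the modulation space $\mathcal M=M^{\infty,1}(\mathbb R)$. Its norm is $\sum_{l\in\mathbb Z}\|\Box_lF\|_\infty$, where the $\Box_l$ are smooth Fourier projections onto unit intervals. It is a Banach algebra contained in $L^\infty$, and $e^{it\partial_x^2/2}$ is uniformly bounded on it for $|t|\le1$ [15]. Translations are isometries. Equation (1) therefore has a unique local solution in $\mathcal M$, which continues while its norm is finite.

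The space $\mathcal W$ embeds in $\mathcal M$. So do functions that are bounded together with two derivatives, because $\|\Box_lF\|_\infty\le Cl^{-2}\|F''\|_\infty$ for large $|l|$.

For $t\le t_*+B\ln(1/\mu)$, the Lemma with $Q\ge BG+1$ bounds $\|u\|_{\mathcal M}$ independently of $\epsilon$, $\mu$, and $D$. While $\|u^{\rm in}-u\|_{\mathcal M}\le1$, the nonlinearity of Eq. (1) has a Lipschitz constant with the same independence. By Duhamel's formula and Gronwall's inequality, the difference grows by at most a fixed factor $e^{C_B}$ on each unit time interval. Iterating from $t_0$, and using $t_*-t_0=O(1)$, proves Eq. (15). ∎
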